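\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Cauchy transforms and analytic capacity]{Cauchy transforms and analytic capacity: a sharp M\"obius invariant inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrett and Edholm proved that the norm of the Cauchy transform $\bm C$ on a simple closed Lipschitz curve is at least the value of their M\"obius invariant function $\Lambda$ at any point.
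Here the estimate $\norm{\bm C}\ge\csc(\pi/2\Lambda^2)$ is established.
It is stronger whenever $\Lambda^2>2$ and is shown to be best possible at every integer value of $\Lambda^2$.
The estimate comes from an inequality, with best constant, between the mass of a measure, the norm of its Cauchy operator and the analytic capacity of its support.
Sharp lower bounds on analytic capacity in terms of arc length and Menger curvature also follow.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $\gamma$ be a simple closed Lipschitz curve in the plane, oriented counterclockwise, with interior $\Omega_+$, exterior $\Omega_-$ and arc length measure $\sigma$.
The Cauchy integrals
\[
\bm C_\pm f(z)=\pm\frac1{2\pi i}\oint_\gamma\frac{f(\zeta)}{\zeta-z}\,d\zeta,\qquad z\in\Omega_\pm,
\]
have non-tangential boundary values, and these define bounded projections of $L^2(\gamma)$ onto the interior and exterior Hardy spaces \cite{CMM}.
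The two projections have the same norm, written $\norm{\bm C}$, and this number is unchanged by M\"obius transformations; see \cite[Sections 2.2 and 3.2]{BE}.
The present paper determines how large $\norm{\bm C}$ must be when $\gamma$ is long in comparison with its analytic capacity.

\subsection{The Cauchy-Szeg\H{o} $\Lambda$-function}
The analytic capacity $\kappa(K)$ of a compact set $K\subset\C$ is the supremum of $\lim_{z\to\infty}|zf(z)|$ over the functions $f$ holomorphic on $\widehat\C\setminus K$ with $|f|\le1$ and $f(\infty)=0$.
With $S_\pm$ denoting the Szeg\H{o} kernel of $\Omega_\pm$, Barrett and Edholm \cite{BE} define a positive function $\Lambda$ by
\begin{equation}\label{E:Lambda}
\Lambda(\gamma,z)^2=\frac1{4\pi^2S_\pm(z,z)}\int_\gamma\frac{d\sigma(\zeta)}{|\zeta-z|^2},\quad z\in\Omega_\pm\setminus\{\infty\},
\qquad
\Lambda(\gamma,\infty)^2=\frac{\sigma(\gamma)}{2\pi\kappa(\gamma)},
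\end{equation}
and $\Lambda=1$ on $\gamma$.
They show that $\Lambda\ge1$, and that $\Lambda(\Phi(\gamma),\Phi(z))=\Lambda(\gamma,z)$ for M\"obius maps $\Phi$ whose pole is not on $\gamma$.
Invariance extends both $\Lambda$ and $\norm{\bm C}$ to curves through $\infty$.
Their estimate for the Cauchy transform is
\begin{equation}\label{E:BE}
\norm{\bm C}\ge\Lambda(\gamma,z),\qquad z\in\widehat\C.
\end{equation}

\subsection{Estimating Cauchy norms}
Our main result is the following.

\begin{theorem}\label{T:main}
Let $\gamma$ be a simple closed Lipschitz curve in the Riemann sphere. Then for every $z\in\widehat\C$,
\begin{equation}\label{E:main}
\norm{\bm C}\ge\csc\Big(\frac{\pi}{2\Lambda(\gamma,z)^2}\Big).
\end{equation}
\end{theorem}

The right-hand sides of \eqref{E:BE} and \eqref{E:main} agree when $\Lambda^2$ is $1$ or $2$.
Since $\sin^2x<2x/\pi$ for $0<x<\pi/4$, the new bound is strictly larger whenever $\Lambda^2>2$.
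It grows like $\frac2\pi\Lambda^2$ instead of $\Lambda$.
The Kerzman-Stein operator $\bm A=\bm C-\bm C^*$ has $\norm{\bm A}^2=\norm{\bm C}^2-1$, so an equivalent form of \eqref{E:main} is $\norm{\bm A}\ge\cot(\pi/2\Lambda^2)$.

The cosecant is the correct function at every integer:

\begin{theorem}\label{T:sharp}
Let $N\ge2$ be an integer and $1\le L<N$. There is a real-analytic simple closed curve $\gamma$ with
\[
\Lambda(\gamma,\infty)^2=L\qquad\text{and}\qquad\norm{\bm C}\le\csc\frac\pi{2N}.
\]
Consequently, the supremum of $\Lambda(\gamma,z)^2$ over all $z$ and all curves with $\norm{\bm C}\le\csc\frac{\pi}{2N}$ is exactly $N$.
\end{theorem}

Theorem \ref{T:main} is proved in Section \ref{SS:proofs} and Theorem \ref{T:sharp} in Section \ref{SS:slits}.

\begin{remark}
The derivative of $L\mapsto\csc(\pi/2L)$ lies in $[0,2/\pi]$ for $L\ge1$.
Theorem \ref{T:sharp} therefore shows that for \emph{every} value of $\Lambda^2$, the bound \eqref{E:main} is within $2/\pi$ of the best possible one.
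We do not determine the exact optimum when $\Lambda^2$ is not an integer.
For $1<\Lambda^2<2$ the bound \eqref{E:BE} remains the better of the two, so nothing new is obtained for the ellipses studied in \cite{BE}.
\hfill$\lozenge$
\end{remark}

\subsection{Subsets of curves and planar measures}
Theorem \ref{T:main} is the case $E=\gamma$ of an estimate for arbitrary closed subsets of the curve.

\begin{theorem}\label{T:subsets}
Let $\gamma$ be a simple closed Lipschitz curve in the plane. Every compact set $E\subset\gamma$ satisfies
\begin{equation}\label{E:subsets}
\kappa(E)\ge\frac{\sigma(E)}{\pi^2}\,\arcsin\frac1{\norm{\bm C}}.
\end{equation}
\end{theorem}

This is a quantitative form of Denjoy's assertion that a subset of a curve with positive length has positive analytic capacity.
By Theorem \ref{T:sharp}, the factor multiplying $\sigma(E)$ cannot be increased at any of the values $\norm{\bm C}=\csc\frac\pi{2N}$.

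Behind these results is an inequality in which no curve appears.
Call a positive measure $\mu$ \emph{admissible} for a compact set $K$ if it is supported in $K$ and has bounded density with respect to area.
On $L^2(\mu)$ define
\[
\bm X_\mu f(z)=\int\frac{f(\zeta)}{z-\zeta}\,d\mu(\zeta).
\]
Also let $c^2(\mu)=\iiint R^{-2}\,d\mu\,d\mu\,d\mu$ be the Menger curvature of $\mu$, where $R$ is the circumradius of the three points of integration.

\begin{theorem}\label{T:measures}
Let $\mu$ be admissible for a compact set $K\subset\C$. Then
\begin{equation}\label{E:measures}
\mu(K)\le\frac\pi2\,\norm{\bm X_\mu}\,\kappa(K)
\qquad\text{and}\qquad
\mu(K)^3\le\frac12\,c^2(\mu)\,\kappa(K)^2.
\end{equation}
Both constants are best possible.
\end{theorem}

The inequalities are proved in Section \ref{S:measures}, and their sharpness in Section \ref{SS:annuli}.

\subsection{Relation to earlier work}
The closest results are \eqref{E:BE} and a related lower bound on $\norm{\bm A}$ due to Bolt \cite{Bolt}.
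Lower bounds on analytic capacity in terms of the Cauchy operator, with unspecified constants, are classical; see Davie and {\O}ksendal \cite{DO} and Murai \cite{MuraiBook}.
The corresponding bound in terms of curvature is due to Melnikov \cite{Mel}.
Likewise, the necessity of Ahlfors regularity in David's theorem \cite{David} already indicates that $\norm{\bm C}$ grows at least like a multiple of $\Lambda^2$.
What is new here is the exact form of these inequalities.

Two ideas in the proof have precedents.
Murai \cite{Murai90} expressed capacities of finite unions of arcs through a resolvent of the Cauchy operator, and Tolsa \cite{Tolsa} obtained pointwise information on a curvature potential by maximizing a functional over measures.
We maximize a resolvent functional over the measures dominated by $\mu$.
A maximizer produces a holomorphic map from $\widehat\C\setminus K$ into the unit ball of $\C^2$, to which a Schwarz lemma applies without loss.
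The constant $\pi/2$ then appears as the area of a half-disc.

The examples for Theorem \ref{T:sharp} are modeled on systems of parallel lines, on which the norm of the Cauchy singular integral was computed by Feldman, Krupnik and Spitkovsky \cite{FKS}.
The estimate needed for the examples is proved directly.

\section{The exterior Cauchy transform and the Riemann map}\label{S:Riemann}

\subsection{A matrix of Grunsky type}
Let $\T$ be the unit circle and $\Delta=\{|w|>1\}\cup\{\infty\}$.
Write $\Sigma$ for the class of univalent maps $g:\Delta\to\widehat\C$ with $g(w)=w+O(1)$ at $\infty$, and take the branch of $\sqrt{g'}$ equal to $1$ at $\infty$.
For $g\in\Sigma$, set
\begin{equation}\label{E:kernel}
k(v,w)=\frac{\sqrt{g'(v)}\sqrt{g'(w)}}{g(v)-g(w)}-\frac1{v-w}=\sum_{j,l\ge0}b_{jl}\,v^{-j-1}w^{-l-1}.
\end{equation}
The expansion is valid on $\Delta\times\Delta$, because $(v-w)k(v,w)$ is holomorphic there and vanishes on the diagonal, while $(v-w)^{-1}=v^{-1}w^{-1}/(w^{-1}-v^{-1})$.
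Let $B_g$ denote the matrix $(b_{jl})$, and $\norm{B_g}\in[0,\infty]$ its norm on $\ell^2$.
Kernels of this kind go back to \cite{BS,Singh}, and Burbea \cite{Burbea} related them to the Kerzman-Stein operator.
We include a proof of the connection in the form needed later.

We use the following standard facts \cite[Chapter 3]{Duren}.
The derivative $g'$ belongs to $H^1(\Delta)$ if and only if $g$ extends continuously to $\T$ and has bounded variation there.
In that case $g|_\T$ is absolutely continuous, and $g'(re^{it})\to g'(e^{it})$ in $L^1$ as $r\downarrow1$.
For such $g$ and $u\in L^2(\T)$, define
\[
\bm P_gu(v)=\frac1{2\pi i}\oint_\T\frac{\sqrt{g'(v)}\sqrt{g'(w)}}{g(v)-g(w)}\,u(w)\,dw,\qquad v\in\Delta.
\]

\begin{proposition}\label{P:Grunsky}
Let $g\in\Sigma$ with $g'\in H^1(\Delta)$.
\begin{enumerate}
\item For every trigonometric polynomial $u$ we have $\bm P_gu\in H^2(\Delta)$, and the supremum of $\norm{\bm P_gu}^2/\norm u^2$ over all such $u\ne0$ is $1+\norm{B_g}^2$.
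\item If $g$ maps $\Delta$ onto the exterior of a simple closed Lipschitz curve, then on that curve $\norm{\bm C}^2=1+\norm{B_g}^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\sqrt{g'}\in H^2(\Delta)$, the kernel $k$ belongs to $H^2(\Delta)$ in each variable, with norm locally bounded in the other.
In particular each column of $B_g$ lies in $\ell^2$.
For $u=\sum_nu_nw^n$, formula \eqref{E:kernel} gives
\[
\bm P_gu(v)=\sum_{j\ge0}\Big(u_{-j-1}+\sum_{l\ge0}b_{jl}u_l\Big)v^{-j-1}.
\]
Thus $\bm P_g$ is represented by the row matrix $(I\;\;B_g)$, which proves (1).

For (2), the map $Uf=\sqrt{g'}\cdot(f\circ g)$ is unitary from $L^2(\gamma)$ onto $L^2(\T)$.
A change of variables gives $\bm P_gUf=\sqrt{g'}\cdot(\bm C_-f)\circ g$ on $\Delta$, and hence on $\T$ after taking non-tangential limits.
Now apply (1) and the density of trigonometric polynomials.
\end{proof}

\subsection{Level curves}
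For $g\in\Sigma$ and $r>1$, the map $g_r(w)=g(rw)/r$ is again in $\Sigma$.
It maps $\T$ onto a real-analytic simple closed curve $\gamma_r$ of capacity $1$.

\begin{lemma}\label{L:level}
The Cauchy transform on $\gamma_r$ satisfies $\norm{\bm C}^2\le1+\norm{B_g}^2$, and
\begin{equation}\label{E:ell}
\Lambda(\gamma_r,\infty)^2=\ell(r):=\frac1{2\pi}\int_0^{2\pi}|g'(re^{it})|\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The entries of $B_{g_r}$ are $r^{-j-l-1}b_{jl}$, so $\norm{B_{g_r}}\le\norm{B_g}$.
The first claim now follows from Proposition \ref{P:Grunsky}, and the second from \eqref{E:Lambda}.
\end{proof}

\section{Analytic capacity and Cauchy transforms of measures}\label{S:measures}

Let $\mu$ be admissible for $K$ and write $\bm X=\bm X_\mu$.
This operator is compact: the part of its kernel where $|z-\zeta|>\delta$ is Hilbert-Schmidt, and the remainder has norm $O(\delta)$ by Schur's test.
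Its adjoint is
\[
\bm X^*f(z)=\int\frac{f(\zeta)}{\ol\zeta-\ol z}\,d\mu(\zeta).
\]
In Sections \ref{SS:resolvent} and \ref{SS:maximizers} we assume that $\norm{\bm X}<1$.

\subsection{A resolvent functional}\label{SS:resolvent}
On $L^2(\mu;\C^2)$, consider the compact self-adjoint operator $\bm D(u,v)=(\bm X^*v,\bm Xu)$, which has norm less than $1$, and the constant function $e=(1,0)$.
Let
\[
\mathcal L=\{\lambda\in L^\infty(\mu):0\le\lambda\le1\}.
\]
In the weak-$*$ topology this set is compact and metrizable.
For $\lambda\in\mathcal L$ define
\[
\psi_\lambda=(I-\bm D\lambda)^{-1}e,\qquad\beta(\lambda)=\langle\lambda\psi_\lambda,e\rangle.
\]
The components of $\psi_\lambda=(u,v)$ satisfy
\begin{equation}\label{E:system}
u=1+\bm X^*(\lambda v),\qquad v=\bm X(\lambda u),\qquad\beta(\lambda)=\int\lambda u\,d\mu,
\end{equation}
and we use the first two formulas to define $u$ and $v$ on all of $\widehat\C$.

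\begin{lemma}\label{L:resolvent}
Let $\lambda,\lambda'\in\mathcal L$.
\begin{enumerate}
\item The function $\psi_\lambda=(u,v)$ is continuous on $\widehat\C$. Both $\ol u$ and $v$ are holomorphic off the support of $\lambda\mu$, with $u(\infty)=1$ and $zv(z)\to\beta(\lambda)$ as $z\to\infty$.
\item The number $\beta(\lambda)$ is real, and $\beta(\lambda)\ge\int\lambda\,d\mu$.
\item $\beta(\lambda')-\beta(\lambda)=\langle(\lambda'-\lambda)\psi_{\lambda'},\psi_\lambda\rangle$.
\item If $\lambda_n\to\lambda$ weak-$*$ in $\mathcal L$, then $\psi_{\lambda_n}\to\psi_\lambda$ in norm and $\beta(\lambda_n)\to\beta(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel $1/z$ is locally in $L^{4/3}$ with respect to area.
Convolution with it therefore takes compactly supported $L^2$ functions into $L^4_{\rm loc}$, and compactly supported $L^4$ functions to continuous functions.
Since $\mu$ has bounded density, two applications of \eqref{E:system} give continuity.
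The remaining assertions can be read off from \eqref{E:system}.

(2) Put $M=\lambda^{1/2}\bm D\lambda^{1/2}$.
The Neumann series gives $\beta(\lambda)=\sum_n\langle M^n\lambda^{1/2}e,\lambda^{1/2}e\rangle$.
The odd terms vanish because $M$ interchanges the two components, so
\begin{equation}\label{E:series}
\beta(\lambda)=\sum_{n\ge0}\big\Vert M^n\lambda^{1/2}e\big\Vert^2.
\end{equation}
The first term is $\int\lambda\,d\mu$.

(3) Substitute $e=\psi_\lambda-\bm D\lambda\psi_\lambda$, and then use $\bm D\lambda'\psi_{\lambda'}=\psi_{\lambda'}-e$:
\[
\beta(\lambda')=\langle\lambda'\psi_{\lambda'},\psi_\lambda\rangle-\langle\psi_{\lambda'}-e,\lambda\psi_\lambda\rangle
=\langle(\lambda'-\lambda)\psi_{\lambda'},\psi_\lambda\rangle+\beta(\lambda).
\]

(4) The sequence $\psi_{\lambda_n}=e+\bm D\lambda_n\psi_{\lambda_n}$ is bounded, and so it is precompact because $\bm D$ is compact.
If a subsequence converges in norm to $\psi$, then $\lambda_n\psi_{\lambda_n}\to\lambda\psi$ weakly along that subsequence.
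Hence $\psi=e+\bm D\lambda\psi$, which means that $\psi=\psi_\lambda$.
Both claims follow.
\end{proof}

\subsection{Maximizers and the Schwarz lemma}\label{SS:maximizers}
For $0<a\le1$, define
\[
J_a(\lambda)=\int\lambda\,d\mu-a^2\beta(\lambda),\qquad V(a)=\max_{\lambda\in\mathcal L}J_a(\lambda).
\]
The maximum is attained by Lemma \ref{L:resolvent}(4), and $V(1)=0$ by Lemma \ref{L:resolvent}(2).

\begin{proposition}\label{P:maximizer}
If $0<a<1$ and $\lambda$ maximizes $J_a$, then $a|\psi_\lambda|\le1$ on $\widehat\C$, and
\begin{equation}\label{E:Schwarz}
a\,\beta(\lambda)\le\kappa(K)\sqrt{1-a^2}.
\end{equation}
\end{proposition}

\begin{proof}
Given a Borel set $G$ and $0<t<1$, the function $(1-t\chi_G)\lambda$ belongs to $\mathcal L$.
Parts (3) and (4) of Lemma \ref{L:resolvent} show that, as $t\downarrow0$,
\[
0\ge J_a\big((1-t\chi_G)\lambda\big)-J_a(\lambda)=-t\int_G\big(1-a^2|\psi_\lambda|^2\big)\lambda\,d\mu+o(t).
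\]
Since $G$ is arbitrary, $a|\psi_\lambda|\le1$ almost everywhere with respect to $\lambda\mu$.
By continuity, the same inequality holds on the support of $\lambda\mu$.
Off the support, $|\psi_\lambda|^2=|\ol u|^2+|v|^2$ is subharmonic, including at $\infty$.
The maximum principle now gives $a|\psi_\lambda|\le1$ everywhere.
(If the support is empty, then $\psi_\lambda=e$.)

Thus $(z_1,z_2)=(a\ol u,av)$ maps $\widehat\C\setminus K$ holomorphically into the closed unit ball of $\C^2$ and sends $\infty$ to $(a,0)$.
On that ball,
\[
|1-az_1|^2-(1-a^2)|z_2|^2\ge|1-az_1|^2-(1-a^2)(1-|z_1|^2)=|z_1-a|^2\ge0.
\]
It follows that
\[
f=\frac{\sqrt{1-a^2}\,z_2}{1-az_1}=\frac{a\sqrt{1-a^2}\,v}{1-a^2\ol u}
\]
is holomorphic on $\widehat\C\setminus K$, with $|f|\le1$ and $f(\infty)=0$.
Moreover $zf(z)\to a\beta(\lambda)/\sqrt{1-a^2}$ as $z\to\infty$.
The definition of $\kappa(K)$ gives \eqref{E:Schwarz}.
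\end{proof}

\begin{corollary}\label{C:tangent}
If $\norm{\bm X}<1$, then for $0<\varphi<\pi/2$,
\begin{equation}\label{E:tangent}
\mu(K)\le\beta(1)\cos^2\varphi+\kappa(K)\,(\varphi-\sin\varphi\cos\varphi).
\end{equation}
In particular, $\mu(K)\le\frac\pi2\kappa(K)$.
\end{corollary}

\begin{proof}
Let $0<x<x'\le1$ and let $\lambda$ maximize $J_x$. By \eqref{E:Schwarz},
\[
V(x)-V(x')\le J_x(\lambda)-J_{x'}(\lambda)=(x'^2-x^2)\beta(\lambda)\le\kappa(K)\,\frac{x'+x}{x}\sqrt{1-x^2}\,(x'-x).
\]
Set $a=\cos\varphi$. Sum this inequality over a partition of $[a,1]$ and let the mesh tend to $0$.
Since $V(1)=0$, the result is
\[
V(a)\le2\kappa(K)\int_a^1\sqrt{1-x^2}\,dx=\kappa(K)\,(\varphi-\sin\varphi\cos\varphi).
\]
On the other hand, $V(a)\ge J_a(1)=\mu(K)-a^2\beta(1)$, which proves \eqref{E:tangent}.
Since $\beta(1)$ is finite, we may let $\varphi\to\pi/2$ to obtain the last assertion.
\end{proof}

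\subsection{Mass, norm and curvature}
We now drop the assumption that $\norm{\bm X}<1$.

\begin{proof}[Proof of the inequalities \eqref{E:measures}]
Assume that $m:=\mu(K)>0$, and write $\kappa=\kappa(K)$.
For $t>0$ we have $\norm{\bm X_{t\mu}}=t\norm{\bm X_\mu}$.
Corollary \ref{C:tangent} therefore gives $tm\le\frac\pi2\kappa$ whenever $t\norm{\bm X_\mu}<1$.
This is the first inequality, and it also shows that $\kappa>0$.

For small $t$, apply \eqref{E:tangent} to $t\mu$ with $\varphi=tm/\kappa$.
It shows that the number $\beta(1)$ attached to $t\mu$ is at least $\kappa\tan(tm/\kappa)$.
By \eqref{E:series}, this means
\[
tm+t^3\int|\bm X_\mu1|^2\,d\mu+O(t^5)\ge tm+\frac{t^3m^3}{3\kappa^2}+O(t^5).
\]
Hence $\int|\bm X_\mu1|^2\,d\mu\ge m^3/(3\kappa^2)$.
Melnikov's identity \cite{Mel} states that $R(z_1,z_2,z_3)^{-2}$ is the sum of $\big((z_1-z_2)\ol{(z_1-z_3)}\big)^{-1}$ over the six permutations of the three points.
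Each term is absolutely integrable when $\mu$ is admissible, so
\begin{equation}\label{E:Melnikov}
c^2(\mu)=6\int|\bm X_\mu1|^2\,d\mu.
\end{equation}
The second inequality follows.
\end{proof}

\section{From curves to measures}\label{S:curves}

\subsection{Thickening a curve}
Arc length is not an admissible measure, so we spread it over a family of level curves.
The total weight $\theta$ of the family is dictated by the Cauchy norm.

Fix $g\in\Sigma$, $0<\theta<\pi/2$ and $\epsilon>0$.
Put $r(s)=e^{\epsilon(1+s)}$ and consider the annulus
\[
\mathcal A=\{w=r(s)e^{it}:0\le s\le\theta,\ 0\le t<2\pi\},\qquad d\nu=\frac{r(s)}{2\pi}\,ds\,dt.
\]
Let $\mu_\epsilon$ be the image of the measure $|g'|\,d\nu$ under $g$.
It has density $(2\pi\epsilon|w||g'(w)|)^{-1}$ at the point $g(w)$, so it is admissible for $g(\mathcal A)$.

\begin{proposition}\label{P:thick}
If $\norm{B_g}\le\cot\theta$, then $\norm{\bm X_{\mu_\epsilon}}\le1$ for every $\epsilon>0$.
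\end{proposition}

\begin{proof}
For $f\in L^2(\mu_\epsilon)$, set
\[
F=\ol{\sqrt{g'}}\cdot(f\circ g),\qquad h=\sqrt{g'}\cdot(\bm X_{\mu_\epsilon}f)\circ g.
\]
The norms of $F$ and $h$ in $L^2(\nu)$ equal those of $f$ and $\bm X_{\mu_\epsilon}f$ in $L^2(\mu_\epsilon)$.
By \eqref{E:kernel},
\[
h(v)=\int_{\mathcal A}\Big(\frac1{v-w}+k(v,w)\Big)F(w)\,d\nu(w).
\]
We must show that $\norm h\le\norm F$.
By density, we may assume that $F$ is a finite sum $\sum_nF_n(s)\,w^{n+1}/|w|$ with each $F_n$ continuous.
Integration in $t$ then shows that $h(v)=\sum_{n\in\mathbb Z}h_n(s)v^n$ for $|v|=r(s)$, where for $j,l\ge0$,
\begin{equation}\label{E:modes}
h_l(s)=-\int_s^\theta F_l,\qquad
h_{-j-1}(s)=\int_0^sF_{-j-1}-\sum_{l\ge0}b_{jl}h_l(0).
\end{equation}
In particular $h_n'=F_n$ for all $n$. With $\omega_n(s)=r(s)^{2n+1}$, Parseval's identity gives
\[
\norm F^2-\norm h^2=\sum_nI_n,\qquad I_n=\int_0^\theta\big(|h_n'|^2-|h_n|^2\big)\omega_n\,ds.
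\]

Define $q_n(s)=\cot(\theta-s)$ for $n\ge0$, and $q_n(s)=-\tan(\theta-s)$ for $n<0$.
In both cases $q_n'=1+q_n^2$ and $q_n\omega_n'\ge0$ on $[0,\theta)$. Therefore
\[
\big(|h_n'|^2-|h_n|^2\big)\omega_n+\big(q_n|h_n|^2\omega_n\big)'=|h_n'+q_nh_n|^2\omega_n+q_n\omega_n'|h_n|^2\ge0.
\]
Also $q_n|h_n|^2\to0$ as $s\to\theta$. For $n\ge0$ this holds because $h_n=O(\theta-s)$, and for $n<0$ because $q_n(\theta)=0$.
Integrating, we find that $I_n\ge q_n(0)|h_n(0)|^2\omega_n(0)$.

Now $\omega_n(0)\ge1$ for $n\ge0$ and $\omega_n(0)\le1$ for $n<0$. Together with \eqref{E:modes}, this yields
\begin{align*}
\norm F^2-\norm h^2&\ge\cot\theta\sum_{l\ge0}|h_l(0)|^2-\tan\theta\sum_{j\ge0}|h_{-j-1}(0)|^2\\
&\ge\big(\cot\theta-\norm{B_g}^2\tan\theta\big)\sum_{l\ge0}|h_l(0)|^2\ge0.\qedhere
\end{align*}
\end{proof}

\subsection{The lower estimate on the Cauchy norm}\label{SS:proofs}

\begin{proof}[Proof of Theorem \ref{T:subsets}]
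After a dilation we may assume that $\Omega_-=g(\Delta)$ with $g\in\Sigma$.
Since $\gamma$ is rectifiable, $g'\in H^1(\Delta)$.
Put $\theta_0=\arcsin(1/\norm{\bm C})$, so that $\norm{B_g}=\cot\theta_0$ by Proposition \ref{P:Grunsky}.
Fix $0<\theta<\theta_0$ and define
\[
T=\{t\in[0,2\pi]:g(e^{it})\in E\},\qquad E_\epsilon=\{g(r(s)e^{it}):0\le s\le\theta,\ t\in T\}.
\]
The restriction of $\mu_\epsilon$ to the compact set $E_\epsilon$ is admissible.
Its Cauchy operator is a compression of $\bm X_{\mu_\epsilon}$, and so has norm at most $1$ by Proposition \ref{P:thick}.
The first inequality in \eqref{E:measures} now gives
\begin{equation}\label{E:eps}
\frac1{2\pi}\int_0^\theta\!\!\int_Tr(s)\,\big|g'(r(s)e^{it})\big|\,dt\,ds=\mu_\epsilon(E_\epsilon)\le\frac\pi2\,\kappa(E_\epsilon).
\end{equation}

Let $\epsilon\to0$. The left side of \eqref{E:eps} tends to $\theta\sigma(E)/2\pi$, because $g'\in H^1(\Delta)$.
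Since $g$ is continuous up to $\T$, each neighborhood of $E$ contains $E_\epsilon$ for all small $\epsilon$.
Montel's theorem then shows that $\limsup\kappa(E_\epsilon)\le\kappa(E)$.
Thus $\theta\sigma(E)\le\pi^2\kappa(E)$, and letting $\theta\uparrow\theta_0$ proves \eqref{E:subsets}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $z\in\gamma$ the assertion is that $\norm{\bm C}\ge1$, which holds for every nonzero projection.
Otherwise, M\"obius invariance lets us assume that $\gamma$ is bounded and $z=\infty$.
Taking $E=\gamma$ in \eqref{E:subsets} gives
\[
\arcsin\frac1{\norm{\bm C}}\le\frac{\pi^2\kappa(\gamma)}{\sigma(\gamma)}=\frac\pi{2\Lambda(\gamma,\infty)^2}.
\]
The right side is at most $\pi/2$, so we may apply the sine to obtain \eqref{E:main}.
\end{proof}

\begin{remark}
The Lipschitz condition entered the proof of Theorem \ref{T:subsets} only through the rectifiability of $\gamma$ and the boundedness of $\bm C_-$.
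By \cite{David}, inequality \eqref{E:subsets} therefore holds on every Ahlfors regular Jordan curve, with $\norm{\bm C}=\norm{\bm C_-}$.
Since a disc of radius $r$ has capacity $r$, it also gives the explicit regularity bound
\[
\sigma(\gamma\cap D(z,r))\le\frac{\pi^2r}{\arcsin(1/\norm{\bm C})}.
\]
\hfill$\lozenge$
\end{remark}

\section{Examples}\label{S:examples}

\subsection{Thin annuli}\label{SS:annuli}
We complete the proof of Theorem \ref{T:measures} by showing that its constants are sharp.
Take $g(w)=w$, so that $B_g=0$, and let $K=\mathcal A$.
As $\epsilon\to0$ we have $\mu_\epsilon(K)\to\theta$ and $\kappa(K)\to1$.
Proposition \ref{P:thick} shows that $\norm{\bm X_{\mu_\epsilon}}\le1$ for every $\theta<\pi/2$.
Hence the first constant in \eqref{E:measures} cannot be lowered.

The measure $\mu_\epsilon$ is radial, so $\bm X_{\mu_\epsilon}1(z)=m(|z|)/z$, where $m(r)$ is the mass of the disc $D(0,r)$.
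Since $|z|\ge1$ on $K$, formula \eqref{E:Melnikov} gives
\[
c^2(\mu_\epsilon)\le6\int m^2\,dm=2\mu_\epsilon(K)^3.
\]
Hence the second constant cannot be lowered either.

\subsection{Slit domains}\label{SS:slits}
Fix an integer $N\ge2$, and put $\theta=\pi/2N$ and $n=\lfloor N/2\rfloor$.
The curves in Theorem \ref{T:sharp} will be level curves of a domain whose boundary lies on parallel lines.

\subsubsection{A discrete inequality}
\begin{lemma}\label{L:discrete}
Fix a parity, and for $1\le j\le N$ let $j^*$ be the element of $\{j-1,j\}$ with that parity.
If $s_0,\dots,s_N$ are real numbers with $s_0=0$ or $s_N=0$, then
\[
\sin^2\theta\sum_{j=1}^Ns_{j^*}^2\le\sum_{j=1}^N(s_j-s_{j-1})^2.
\]
\end{lemma}

\begin{proof}
After reversing the order of the indices if necessary, we may assume that $s_0=0$.
Put $p_j=s_j$ if $j$ has the chosen parity, and $p_j=s_j/\cos\theta$ otherwise. Then
\[
(s_j-s_{j-1})^2-s_{j^*}^2\sin^2\theta=\cos\theta\,\big[(p_j^2+p_{j-1}^2)\cos\theta-2p_jp_{j-1}\big].
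\]
Let $a_j=\sin j\theta$. For $2\le j\le N$,
\[
2p_jp_{j-1}\le\frac{a_{j-1}}{a_j}\,p_j^2+\frac{a_j}{a_{j-1}}\,p_{j-1}^2.
\]
We have $p_0=a_0=0$, $a_{j-1}+a_{j+1}=2a_j\cos\theta$ and $a_{N-1}=a_N\cos\theta$. Summation therefore gives
\[
\sum_{j=1}^N2p_jp_{j-1}\le\cos\theta\sum_{j=1}^N(p_j^2+p_{j-1}^2),
\]
and the lemma follows.
\end{proof}

\subsubsection{The domains}
For $H>n$, let $\Omega$ be obtained by removing the $n$ slits
\[
\{x+im:x\ge-H^2\},\qquad m=1,\dots,n,
\]
from the plane if $N$ is even, and from the upper half-plane if $N$ is odd.
This is a simply connected domain.
Its boundary consists of $N$ \emph{sheets}: the lower and upper side of each slit and, when $N$ is odd, the real axis.
Number the sheets from bottom to top, and denote their heights by $y_1\le\dots\le y_N$.
The domain lies above sheet $j$ if $j\equiv N\pmod2$, and below it otherwise.
Define $j^*$ using the parity of $N$.
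Then the sheets lying below a point of $\Omega$ close to sheet $j$ are exactly those with index $k\le j^*$.

Let $\phi:\Delta\to\Omega$ be the conformal map with $\phi(w)=iH+\varrho/w+O(w^{-2})$ at $\infty$, where $\varrho>0$, and set
\[
g=\frac\varrho{\phi-iH}\in\Sigma.
\]
The boundary of $g(\Delta)$ is a connected finite union of circular arcs.
Thus $g$ extends continuously to $\T$ and has bounded variation there, so $g'\in H^1(\Delta)$.
Apart from finitely many points, $\T$ is a union of $N$ arcs which $\phi$ maps analytically and bijectively onto the sheets.

\begin{proposition}\label{P:slits}
For this map, $1+\norm{B_g}^2\le\csc^2\theta$.
\end{proposition}

\begin{proof}
Because $g$ is a M\"obius image of $\phi$, the kernel of $\bm P_g$ equals $\sqrt{\phi'(v)}\sqrt{\phi'(w)}/(\phi(v)-\phi(w))$.
Let $u$ be a trigonometric polynomial.
Transplant $u/\sqrt{\phi'}$ to sheet $k$, regard it as a function of $x$, and extend it by zero to $\R$.
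After absorbing a sign for orientation, this gives functions $f_k\in L^2(\R)$ with $\sum_k\norm{f_k}^2=\norm u^2$ and
\[
\bm P_gu=\sqrt{\phi'}\cdot(F\circ\phi),\qquad F(z)=\sum_{k=1}^N\frac1{2\pi i}\int_\R\frac{f_k(x)}{x+iy_k-z}\,dx.
\]
Let $F_j\in L^2(\R)$ be the boundary value of $F$ on the line $\im z=y_j$, taken from above if $j^*=j$ and from below otherwise.
Since $\bm P_gu\in H^2(\Delta)$, its norm is the $L^2$ norm of its boundary values. Hence $\norm{\bm P_gu}^2\le\sum_j\norm{F_j}^2$.

The Cauchy integral over a horizontal line, evaluated at distance $d$ above that line, is the Fourier multiplier $\chi_{\{\xi>0\}}e^{-d|\xi|}$.
At distance $d$ below, it is the multiplier $-\chi_{\{\xi<0\}}e^{-d|\xi|}$. Therefore
\[
|\widehat F_j(\xi)|\le\sum_{k\le j^*}|\widehat f_k(\xi)|\quad(\xi>0),
\qquad
|\widehat F_j(\xi)|\le\sum_{k>j^*}|\widehat f_k(\xi)|\quad(\xi<0).
\]
Apply Lemma \ref{L:discrete} with $s_j=\sum_{k\le j}|\widehat f_k(\xi)|$ in the first case, and with $s_j=\sum_{k>j}|\widehat f_k(\xi)|$ in the second.
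For almost every $\xi$ we obtain
\[
\sum_j|\widehat F_j(\xi)|^2\le\csc^2\theta\sum_k|\widehat f_k(\xi)|^2.
\]
By Plancherel's theorem, $\norm{\bm P_gu}\le\csc\theta\,\norm u$.
Proposition \ref{P:Grunsky}(1) completes the proof.
\end{proof}

\subsubsection{The $\Lambda$-function}
\begin{proof}[Proof of Theorem \ref{T:sharp}]
A circle handles $L=1$, so let $1<L<N$.
The domain $\Omega$ contains the half-plane $\im z>n$, so the Schwarz lemma gives $\varrho\ge2(H-n)$.
Every sheet contains a horizontal ray $x\ge-H^2$ at a height between $0$ and $n$.
In the notation of \eqref{E:ell},
\begin{align*}
\lim_{r\downarrow1}\ell(r)
=\frac\varrho{2\pi}\sum_{j=1}^N\int_{\text{sheet }j}\frac{dx}{x^2+(H-y_j)^2}
&\ge\frac{N(H-n)}\pi\int_{-H^2}^\infty\frac{dx}{x^2+H^2}\\
&=N\Big(1-\frac nH\Big)\Big(\frac12+\frac{\arctan H}\pi\Big).
\end{align*}
The last expression tends to $N$ as $H\to\infty$. Choose $H$ so that it exceeds $L$.

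The function $\ell$ is continuous and tends to $1$ as $r\to\infty$, so $\ell(r)=L$ for some $r>1$.
By Lemma \ref{L:level} and Proposition \ref{P:slits}, the real-analytic curve $\gamma_r$ has $\Lambda(\gamma_r,\infty)^2=L$ and $\norm{\bm C}\le\csc\frac\pi{2N}$.
The supremum in the theorem is therefore at least $N$, and it is at most $N$ by Theorem \ref{T:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} D. E. Barrett and L. D. Edholm, Cauchy transforms and Szeg\H{o} projections in dual Hardy spaces: inequalities and M\"obius invariance, \emph{J. Funct. Anal.} 289 (2025), 110980; arXiv:2407.13033.

\bibitem{BS} S. Bergman and M. Schiffer, Kernel functions and conformal mapping, \emph{Compositio Math.} 8 (1951), 205--249.

\bibitem{Bolt} M. Bolt, A lower estimate for the norm of the Kerzman-Stein operator, \emph{J. Integral Equations Appl.} 19 (2007), 453--463.

\bibitem{Burbea} J. Burbea, The Cauchy and the Szeg\H{o} kernels on multiply connected regions, \emph{Rend. Circ. Mat. Palermo} (2) 31 (1982), 105--118.

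\bibitem{CMM} R. R. Coifman, A. McIntosh and Y. Meyer, L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes, \emph{Ann. of Math.} (2) 116 (1982), 361--387.

\bibitem{David} G. David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 17 (1984), 157--189.

\bibitem{DO} A. M. Davie and B. {\O}ksendal, Analytic capacity and differentiability properties of finely harmonic functions, \emph{Acta Math.} 149 (1982), 127--152.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{FKS} I. Feldman, N. Krupnik and I. Spitkovsky, Norms of the singular integral operator with Cauchy kernel along certain contours, \emph{Integral Equations Operator Theory} 24 (1996), 68--80.

\bibitem{Mel} M. S. Melnikov, Analytic capacity: a discrete approach and the curvature of measure, \emph{Sb. Math.} 186 (1995), 827--846.

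\bibitem{MuraiBook} T. Murai, \emph{A Real Variable Method for the Cauchy Transform, and Analytic Capacity}, Lecture Notes in Math. 1307, Springer, 1988.

\bibitem{Murai90} T. Murai, A formula for analytic separation capacity, \emph{Kodai Math. J.} 13 (1990), 265--288.

\bibitem{Singh} V. Singh, An integral equation associated with the Szeg\H{o} kernel function, \emph{Proc. London Math. Soc.} (3) 10 (1960), 376--394.

\bibitem{Tolsa} X. Tolsa, Painlev\'e's problem and the semiadditivity of analytic capacity, \emph{Acta Math.} 190 (2003), 105--149.

\end{thebibliography}

\end{document}
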